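\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rk}[thm]{Remark}

\title[A short proof of Hilbert's 1888 theorem for symmetric forms]
{A short proof of the Choi-Lam analogue of Hilbert's 1888 theorem for symmetric forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Positive polynomials, sums of squares, symmetric forms, power sums}
\subjclass[2010]{11E76, 11E25, 05E05}

\begin{document}

\begin{abstract}
Hilbert determined in 1888 the pairs $(n,2d)$ for which every positive semidefinite (psd) form of degree $2d$ in $n$ variables is a sum of squares (sos). By work of Choi and Lam, completed by Goel, Kuhlmann and Reznick, the list does not grow if only symmetric forms are considered. The difficulty lies in finding a symmetric psd not sos quartic for each $n\geq 4$. We show that $9p_1^4-36p_1p_3+8p_2^2+19p_4$, where $p_r$ is the $r$-th power sum, is such a quartic for all $n\geq 4$ at once. The proof consists of completing squares and evaluating at eight points.
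\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a real form of degree $2d$ in $n$ variables, where $n\geq 2$ and $d\geq 1$. We say that $f$ is \textit{positive semidefinite} (psd) if $f\geq 0$ on $\mathbb{R}^n$, and that $f$ is a \textit{sum of squares} (sos) if $f=\sum_k h_k^2$ with real polynomials $h_k$, which are then necessarily forms of degree $d$. Hilbert \cite{Hilbert} proved that the two notions coincide for binary forms, quadratic forms and ternary quartics, and in no other case. The first explicit psd not sos forms came much later, from Motzkin \cite{Motzkin} and Robinson \cite{Robinson}.

Choi and Lam \cite{CL} asked the same question for \textit{symmetric} forms, those invariant under all permutations of the variables. Write $S\mathcal{P}_{n,2d}$ for the cone of symmetric psd forms of degree $2d$ in $n$ variables, and $S\Sigma_{n,2d}$ for its subcone of sos forms. Choi and Lam stated that these cones agree only in Hilbert's cases. They reduced this to finding a symmetric psd not sos ternary sextic, which Robinson had done, and a symmetric psd not sos $n$-ary quartic for every $n\geq 4$. They recorded such a quartic only for $n=4$.

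The missing quartics were supplied by Goel, Kuhlmann and Reznick \cite{GKR}, with one family for odd $n$ and another for even $n$. Their proof of positivity relies on a theorem of Choi, Lam and Reznick, now a case of Timofte's half degree principle \cite{Timofte}: a symmetric quartic is psd once it is non-negative at all points with at most two distinct coordinates. To exclude a sum of squares, they determine the quadratic forms vanishing on two adjacent layers of $\{0,1\}^n$. Blekherman and Riener \cite{BR} gave another proof, based on a description of $S\Sigma_{n,4}$ through the representation theory of the symmetric group. The work closest to ours is that of Acevedo, Blekherman, Debus and Riener \cite[Theorem 3.6]{ABDR}. With $p_r:=x_1^r+\cdots+x_n^r$, they showed that
\begin{equation}\label{eq:ABDR}
4p_1^4-5p_1^2p_2-\tfrac{139}{20}\,p_1p_3+4p_2^2+4p_4
\end{equation}
is psd and not sos for all $n\geq 4$. There, positivity comes from a test set derived from work of Kostov, and the absence of an sos representation for $n=4$ is verified by computer.

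In this paper we use instead the quartic
\begin{equation}\label{eq:F}
F_n:=9p_1^4-36p_1p_3+8p_2^2+19p_4 .
\end{equation}
Each of its two properties can be checked by hand in a few lines (Proposition \ref{prop:psd} and Theorem \ref{thm:notsos}). No test set, representation theory or distinction by the parity of $n$ is needed. The chart below names a symmetric psd not sos form in every case where one exists, and marks the other cases by $\checkmark$. Here $R$ is Robinson's sextic.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
 & $n=2$ & $n=3$ & $n\geq 4$\\ \hline
$2d=2$ & $\checkmark$ & $\checkmark$ & $\checkmark$\\ \hline
$2d=4$ & $\checkmark$ & $\checkmark$ & $F_n$\\ \hline
$2d\geq 6$ & $\checkmark$ & $p_1^{2d-6}R$ & $p_1^{2d-4}F_n$\\ \hline
\end{tabular}
\end{center}
\smallskip

Our contribution is the form $F_n$ and the direct proof of its positivity. The idea of taking coefficients independent of $n$, so that the sos question reduces to four variables, is from \cite{ABDR}. Obstructing an sos representation by a linear relation among the values of quadratic forms at eight points is Hilbert's method; see Reznick \cite{Reznick} for an account, and Blekherman \cite{Blekherman} for inequalities of the type (\ref{eq:CS}) below. Seven of our eight points are zeros of the symmetric quaternary quartic of \cite{CL}. The passage to higher degrees and the treatment of $R$ are classical, and are included to keep the paper self-contained.

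\section{Proof of the analogue of Hilbert's 1888 theorem for symmetric forms}

The statement to be proved is the following.

\begin{thm}[\cite{CL,GKR}]\label{thm:main}
The equality $S\mathcal{P}_{n,2d}=S\Sigma_{n,2d}$ holds exactly when $n=2$, or $d=1$, or $(n,2d)=(3,4)$.
\end{thm}

In these three cases every psd form, symmetric or not, is sos by Hilbert's theorem \cite{Hilbert}. (Remark \ref{rk:ternary} shows how to do without this citation.) It remains to justify the examples in the chart. We begin with Choi and Lam's device for raising the degree.

\begin{lem}\label{lem:raise}
If $f\in S\mathcal{P}_{n,2d}\setminus S\Sigma_{n,2d}$, then $p_1^2f\in S\mathcal{P}_{n,2d+2}\setminus S\Sigma_{n,2d+2}$.
\end{lem}

\begin{proof}
The form $p_1^2f$ is symmetric and psd. If $p_1^2f=\sum_k h_k^2$, then every $h_k$ vanishes on the hyperplane $p_1=0$, so it is divisible by the linear form $p_1$. Then $f=\sum_k (h_k/p_1)^2$ would be sos.
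\end{proof}

For $n=3$ the starting point is Robinson's symmetric sextic
\[
R(x,y,z):=a(a-b)(a-c)+b(b-a)(b-c)+c(c-a)(c-b),
\]
where $(a,b,c)=(x^2,y^2,z^2)$.

\begin{prop}[\cite{Robinson}]\label{prop:R}
$R$ is psd and not sos.
\end{prop}

\begin{proof}
Positivity is Schur's inequality: we may assume $a\geq b\geq c\geq 0$, and then $R=(a-b)^2(a+b-c)+c(a-c)(b-c)\geq 0$.

Let $h$ be a cubic form whose square occurs in an sos representation of $R$. Like $R$, it vanishes at $(\pm1,\pm1,\pm1)$ and at all permutations of $(\pm1,\pm1,0)$. Averaging $h(x,\pm y,\pm z)$ over the four choices of signs extracts the terms $\alpha x^3+\beta xy^2+\gamma xz^2$ of $h$. This average vanishes at $(1,1,0)$, $(1,0,1)$ and $(1,1,1)$, so $\alpha=\beta=\gamma=0$. The same argument with the variables permuted leaves only a multiple of $xyz$, and $h(1,1,1)=0$ gives $h=0$. Since $R\neq 0$, it is not sos.
\end{proof}

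We now come to the main step, which concerns the symmetric quartic $F_n$ defined in (\ref{eq:F}).

\begin{prop}\label{prop:psd}
For every $n$, the form $F_n$ is psd.
\end{prop}

\begin{proof}
Put $t:=3p_1^2-2p_2$ and $w_i:=19x_i^2-36p_1x_i+12p_1^2+4p_2$. Then
\[
t^2+\sum_{i=1}^n x_i^2w_i
=\bigl(9p_1^4-12p_1^2p_2+4p_2^2\bigr)+\bigl(19p_4-36p_1p_3+12p_1^2p_2+4p_2^2\bigr)=F_n .
\]
We can complete a square in $w_i$ in two ways:
\begin{align}
w_i&=3(3x_i-2p_1)^2+4(p_2-2x_i^2),\label{eq:small}\\
w_i&=18(x_i-p_1)^2+x_i^2-2t.\label{eq:large}
\end{align}
Given a point of $\mathbb{R}^n$, choose $j$ with $x_j^2$ maximal. For $i\neq j$ we have $p_2\geq x_i^2+x_j^2\geq 2x_i^2$, so $w_i\geq 0$ by (\ref{eq:small}). Also $w_j\geq x_j^2-2t$ by (\ref{eq:large}). Hence
\[
F_n\geq t^2+x_j^2(x_j^2-2t)=(t-x_j^2)^2\geq 0. \qedhere
\]
\end{proof}

\begin{thm}\label{thm:notsos}
For every $n\geq 4$, the form $F_n$ is not sos.
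\end{thm}

\begin{proof}
Since $F_n(x_1,\ldots,x_4,0,\ldots,0)=F_4$, it suffices to treat $n=4$. Suppose that $F_4=\sum_k h_k^2$ with quadratic forms $h_k$. At each of the four standard basis vectors, $F_4$ equals $9-36+8+19=0$. So every $h_k$ vanishes there, and is therefore a linear combination of the monomials $x_ix_j$ with $i\neq j$. Each such monomial equals $1$ at two of the points
\begin{alignat*}{2}
v_0&=(1,1,1,1), &\qquad v_1&=(1,1,-1,-1),\\
v_2&=(1,-1,1,-1), &\qquad v_3&=(1,-1,-1,1),
\end{alignat*}
and $-1$ at the other two. Thus $-h_k(v_0)=h_k(v_1)+h_k(v_2)+h_k(v_3)$. Squaring, applying the Cauchy-Schwarz inequality and summing over $k$, we obtain
\begin{equation}\label{eq:CS}
F_4(v_0)\leq 3\bigl(F_4(v_1)+F_4(v_2)+F_4(v_3)\bigr).
\end{equation}
Now $(p_1,p_2,p_3,p_4)$ equals $(4,4,4,4)$ at $v_0$ and $(0,4,0,4)$ at $v_1,v_2,v_3$. So the left side of (\ref{eq:CS}) is $2304-576+128+76=1932$, while the right side is $9(128+76)=1836$. This is a contradiction.
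\end{proof}

By Lemma \ref{lem:raise}, the symmetric forms $p_1^{2d-6}R$ (for $n=3$, $d\geq 3$) and $p_1^{2d-4}F_n$ (for $n\geq 4$, $d\geq 2$) are psd and not sos. This completes the proof of Theorem \ref{thm:main}. We close with three remarks, on which the proof does not depend.

\begin{rk}
The coefficients of $F_n$ are explained by the identity
\[
F_n=18\sum_{i}x_i^2(p_1-x_i)^2+9(p_1^2-p_2)^2-2\sum_{i<j}x_i^2x_j^2 .
\]
For $n=4$, each quadratic form $x_i(p_1-x_i)$ takes the values $3,-1,-1,-1$ at $v_0,\ldots,v_3$, and the sum of these forms is $p_1^2-p_2$. So the first two terms give equality in (\ref{eq:CS}). Subtracting any positive multiple of $\sum_{i<j}x_i^2x_j^2$ then violates (\ref{eq:CS}), and Proposition \ref{prop:psd} says that the multiple $2$ is small enough to preserve positivity for all $n$.
\end{rk}

\begin{rk}
The proof of Proposition \ref{prop:psd} also shows that $p_2F_n$ is sos for every $n$. For each index $j$, rewrite $F_n=t^2+\sum_i x_i^2w_i$ using (\ref{eq:large}) for $i=j$ and (\ref{eq:small}) for $i\neq j$. Multiplying by $x_j^2$ and summing over $j$ gives
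\begin{align*}
p_2F_n={}&\sum_j x_j^2(t-x_j^2)^2+18\sum_j x_j^4(x_j-p_1)^2\\
&+3\sum_{i\neq j}x_i^2x_j^2(3x_i-2p_1)^2+24\sum_{i<j<k}x_i^2x_j^2x_k^2 ,
\end{align*}
where the third sum runs over ordered pairs. For the quartic (\ref{eq:ABDR}), Debus and Schabert \cite[Section 2]{DS} observe the corresponding property numerically for $4\leq n\leq 12$ and leave it open for general $n$.
\end{rk}

\begin{rk}\label{rk:ternary}
Theorem \ref{thm:main} can be proved without quoting Hilbert at all. Binary psd forms are sos by factorization over $\mathbb{C}$, and quadratic psd forms by diagonalization. For symmetric ternary quartics one can argue as follows. The argument is an instance of symmetry reduction in the sense of \cite{GP}, and we claim no novelty for it.

Use $s=p_1\in\mathbb{R}$ and $z=x_1+\omega x_2+\omega^2x_3\in\mathbb{C}$ as coordinates on $\mathbb{R}^3$, where $\omega$ is a primitive cube root of unity. A symmetric quartic $f$ is invariant under $z\mapsto\omega z$ and $z\mapsto\bar z$, so
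\begin{equation}\label{eq:shape}
f=as^4+bs^2|z|^2+cs\operatorname{Re}(z^3)+e|z|^4
\end{equation}
with $a,b,c,e\in\mathbb{R}$. If $f$ is psd, its restriction $g(s)=as^4+bs^2+cs+e$ to the line $z=1$ attains a minimum $\mu\geq 0$ at some $r\in\mathbb{R}$. Then $(s-r)^2$ divides $g-\mu$. As $g$ has no cubic term, the quotient is $a(s+r)^2+\kappa$ for some $\kappa\in\mathbb{R}$. The quotient is non-negative on $\mathbb{R}$, so $a,\kappa\geq 0$. Finally
\[
f=a\bigl(s^2-r^2|z|^2\bigr)^2+\kappa\,\bigl|sz-r\bar z^2\bigr|^2+\mu|z|^4,
\]
because both sides have the shape (\ref{eq:shape}) and agree for $z=1$. Hence $f$ is sos.
\end{rk}

\end{document}
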